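# The approximation order of birational volumes via Fano fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well birational maps of a given degree approximate a free-form parametrization, in every dimension $n\ge2$. Polynomial splines of degree $d$ have approximation order $d+1$. We prove that the order of piecewise birational maps of degree $d$ lies between constant multiples of $\log d/\log\log d$ and $\log d$, and that the first expression is the exact growth rate in the plane. The positive part is a construction of smooth, invertible birational splines of any prescribed order. The negative part follows from a structure theorem: every Cremona transformation of degree $d$ factors through $O(\log d)$ Fano type fibrations joined by bounded links. As a consequence, it is a superposition of $O(\log d)$ algebraic functions of $n-1$ variables, and matching a general Taylor polynomial of order $k$ requires a degree exponential in $k$.

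## 1. Introduction

In computer-aided geometric design, shapes are deformed and meshed by rational maps defined on a cube. When such a map is birational, preimages are given by a formula and no equations have to be solved. However, birational maps are rare, and it is not clear how much freedom of design is left once birationality is imposed.

For ordinary splines, this freedom is measured by the approximation order: pieces of degree $d$ and size $h$ reproduce a smooth map with error $O(h^{d+1})$. In this paper we study the corresponding order for birational maps of all degrees and in all dimensions.

### 1.1. Previous work

The use of birational maps in design began with planar maps of low bidegree [SZ, SGW, BBC]. In dimension three, the trilinear birational maps were classified in [BMS]. Busé and Mazón [BM] characterized their weights by a tensor rank condition. They also asked how far a given map is from birationality, and answered this for trilinear maps with constrained control points. Recent work treats the real geometry of trilinear maps [JMS] and the inversion of spline curves [MM].

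When the degree is unrestricted, qualitative results are available. Compositions of shears approximate diffeomorphisms [AL, TIT] and interpolate jets [An, BuF], and birational maps approximate the diffeomorphisms of real rational surfaces [KM]. These results do not say which degree is necessary.

The Sarkisov program [HM] factors every birational map into elementary links, but gives no estimate of their number. In the plane, Blanc and Furter [BF] compute the least number of de Jonquières factors. It can be of order $\sqrt d$, so a logarithmic bound requires a coarser notion of link.

### 1.2. Birational splines

Fix $n\ge2$ and let $\square=[0,1]^n$. The letters $c,C$ denote positive constants that depend only on $n$, unless stated otherwise.

A birational map $\phi:\mathbb P^n\dashrightarrow\mathbb P^n$ has degree at most $d$ if, in affine coordinates, $\phi=(f_1/f_0,\dots,f_n/f_0)$ with $\deg f_i\le d$. Total degree and tensor-product degree differ by a factor of at most $n$, so our results apply equally to maps $(\mathbb P^1)^n\dashrightarrow\mathbb P^n$.

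**Definition 1.1.** A map $\Phi:\square\to\mathbb R^n$ is a *$(d,N)$-birational spline* if $\square$ is a union of at most $N$ semialgebraic sets, on each of which $\Phi$ agrees with a real birational map of degree at most $d$ that is regular there. No continuity is required. For $F:\square\to\mathbb R^n$, let $e_{d,N}(F)$ be the infimum of $\|F-\Phi\|_\infty$ over these splines. The *birational approximation order* is
$$\rho_d(F)=\limsup_{N\to\infty}\frac{n\log(1/e_{d,N}(F))}{\log N}.$$

For $N=h^{-n}$, this is the usual exponent of $h$ in the error.

Let $J^k$ be the space of $n$-tuples of complex polynomials of degree at most $k$ in $n$ variables. We write $j^k_z\phi\in J^k$ for the Taylor polynomial of $\phi$ at $z$. Let $\mathcal J_{d,k}\subset J^k$ be the Zariski closure of the set of all $j^k_z\phi$, where $\phi$ is birational of degree at most $d$ and regular at $z$.

**Definition 1.2.** Let $\mathbb F=\mathbb C(x_1,\dots,x_n)$, and fix an algebraic closure $\overline{\mathbb F}$. An extension $\Omega\subset\overline{\Omega(\gamma)}$ of algebraically closed subfields of $\overline{\mathbb F}$ is *elementary* if $\gamma$ is algebraic over $\mathbb C(s_1,\dots,s_{n-1})$ for some $s_i\in\Omega$.

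The field $\Omega$ need not contain $\mathbb C$. An elementary extension adjoins one algebraic function, with arbitrary complex coefficients, of $n-1$ quantities that are already known.

### 1.3. Motivation and organization

We address three questions.

**Question 1.3.** Can birational maps be glued smoothly, with high accuracy?

**Question 1.4.** How far is a general parametrization from the birational maps of degree $d$?

**Question 1.5.** How much local information can a birational map of degree $d$ carry?

The first two are answered by the following result.

**Theorem 1.6.** *Let $F:\square\to\mathbb R^n$ be a smooth embedding.*

1. *There is a number $d_0$, depending only on $F$, with the following property. For all $k,r\ge1$ and all large $N$, there is a $(d,N)$-birational spline $\Phi$ that is a $C^r$ embedding and satisfies*
$$d\le d_0\,(k+r)^{C(k+r)},\qquad \|F-\Phi\|_{C^r}=O(N^{-k/n}).$$
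2. *If $F$ lies in a certain residual subset of the space of embeddings, then for all large $d$,*
$$c\,\frac{\log d}{\log\log d}\le\rho_d(F)\le C\log d .$$
*For $n=2$, the upper bound improves to $C\log d/\log\log d$.*

The third is answered by the next two.

**Theorem 1.7.** *Let $k\ge2$. Then*
$$\dim\mathcal J_{d,k}\le Ck^{n-1}\log 2d,$$
*and for $n=2$ we have $\dim\mathcal J_{d,k}\le Ck(1+\log d/\log k)$. Conversely, every real element of $J^k$ with invertible linear part is the Taylor polynomial of a real birational map of degree at most $k^{Ck}$.*

Since $\dim J^k=n\binom{n+k}{n}$, for large $k$ the least degree that realizes all these Taylor polynomials lies between $e^{ck}$ and $k^{Ck}$. In the plane it is $k^{\Theta(k)}$.

**Theorem 1.8.** *Let $\phi$ be a birational map of $\mathbb P^n_{\mathbb C}$ of degree $d$. Its components lie in a field obtained from $\overline{\mathbb Q(x_1,\dots,x_n)}$ by at most $C\log 2d$ elementary extensions.*

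Our results have three limitations. For $n\ge3$ we do not close the gap of $\log\log d$. The constants in the impossibility statements are not explicit. Finally, the pieces of our smooth splines are curved, and are not the cells of a prescribed grid.

In §2 we collect the tools from birational geometry. The splines are constructed in §3, which is independent of §2. The technical core is §4–§5, where we prove a boundedness theorem, the logarithmic factorization (Theorem 5.4), and Theorem 1.8. The remaining statements are deduced in §6.

## 2. Preliminaries

In §2, §4 and §5, varieties are normal and projective, of dimension at most $n$, over an algebraically closed field of characteristic zero. Divisors have rational coefficients, and $\sim$ denotes $\mathbb Q$-linear equivalence. The log discrepancy of a prime divisor $Q$ over $X$ is $a(Q,X,B)$. A pair is *$\epsilon$-lc* if all log discrepancies are at least $\epsilon$. A *birational contraction* is a birational map whose inverse contracts no divisor. We write $B_X$ for the pushforward of $B$ under such a map to $X$.

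### 2.1. Minimal models and boundedness

**Fact 2.1** ([BCHM]). Let $(W,B)$ be $\mathbb Q$-factorial and klt with $B$ big, and let $W\to U$ be a contraction.

If $K_W+B$ is pseudoeffective over $U$, there is a $\mathbb Q$-factorial *good minimal model* $W\dashrightarrow X$ over $U$. This is a birational contraction that does not decrease log discrepancies, with $K_X+B_X$ semiample over $U$. It contracts exactly the divisors in the stable base locus of $K_W+B$ over $U$.

Moreover, the pseudoeffective threshold of $B$ is rational. On a klt pair, any finite set of exceptional divisors of log discrepancy at most $1$ can be extracted by a birational morphism that extracts nothing else.

Given a very ample divisor $A$ on $V$, put $\deg D=D\cdot A^{\dim V-1}$. We use two elementary observations. By adjunction on a curve section, $-\deg K_V\le(n+1)A^{\dim V}$. By a general projection, if $D\ge0$ then $(\deg D)A-D$ is effective up to $\sim$.

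**Fact 2.2** ([B2, Theorem 1.8]). Let $(V,B)$ be $\mathbb Q$-factorial and $\epsilon$-lc, with $A^{\dim V}\le v$ and $\deg B\le v$. There is $C=C(n,v,\epsilon)$ such that
$$\operatorname{ord}_Q\Gamma\le C\,\deg\Gamma\cdot a(Q,V,B)$$
for every divisor $\Gamma\ge0$ and every prime divisor $Q$ over $V$.

**Lemma 2.3.** *In the setting of Fact 2.2, there is $\eta=\eta(n,v,\epsilon)>0$ with the following property. If $K_V+B$ and $D$ are effective up to $\sim$ and have degree at most $\eta$, then $(2n+1)A-D$ is ample.*

*Proof.* Choose $0\le\Gamma\sim2\eta A-(K_V+B)-D$. For small $\eta$, the pair $(V,B+\Gamma)$ is klt by Fact 2.2. By the cone theorem, $K_V+B+\Gamma+2nA\sim(2n+2\eta)A-D$ is nef. ∎

**Fact 2.4** ([B3, Theorem 1.3]). Let $(X,B)$ be $\epsilon$-lc, and let $f:X\to U$ be a contraction with $K_X+B\sim f^*D$ and $-K_X$ big over $U$. Suppose that $A_U$ is very ample, $A_U^{\dim U}\le v$, and $(2n+1)A_U-D$ is ample. Then $X$ has a very ample divisor $A$ for which $A^{\dim X}$ and $\deg f^*A_U$ are bounded in terms of $n,v,\epsilon$.

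To obtain the second bound, apply the cited theorem to $B+\frac12f^*H$, with $H\in|A_U|$ general. The map $f$ may be birational or constant.

**Fact 2.5** ([B1, Theorem 1.2], [B2, Theorem 1.1]). There are $m,l$, depending only on $n$, with the following property. If $(X,B)$ is $\frac12$-lc, $K_X+B\sim0$ and $B$ is big, then $|-mK_X|$ defines a birational map and has dimension at most $l$.

Here the cited theorems are applied to the anticanonical model of $X$. It is a $\frac12$-lc Fano variety with the same anticanonical sections.

### 2.2. Fibrations

**Fact 2.6** ([Am], [B4, Theorem 1.1]). Let $(X,B)$ be $\epsilon$-lc, and let $f:X\to S$ be a contraction with $K_X+B\sim f^*D$ and $B$ big over $S$. On every sufficiently high log resolution $\pi:T\to S$ we have
$$\pi^*D\sim K_T+B_T+M_T,$$
where:

1. $M_T$ is nef, and $B_T$ together with the exceptional locus has simple normal crossing support.
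2. The coefficients of $B_T$ are at most $1-\epsilon'$, with $\epsilon'=\epsilon'(n,\epsilon)\in(0,1]$. They are nonnegative on non-exceptional divisors.
3. If $\operatorname{ord}_Q$ restricts to $m_Q\operatorname{ord}_P$ on the function field of $S$, then $m_Q\,a(P,T,B_T)\le a(Q,X,B)$.

**Fact 2.7** ([BP, PT]). Let $g:W\to T$ be a contraction of smooth varieties and let $(W,\Delta)$ be klt. If $K_W+\Delta$ is effective up to $\sim$ on a general fibre, then $K_W+\Delta-g^*K_T$ is pseudoeffective.

The next notion plays the role of a rational curve through two general points.

**Definition 2.8.** A *connecting class* on a smooth variety $W$ is an integral numerical curve class $\alpha$ such that:

1. $\alpha$ is nonnegative on effective divisors.
2. $\alpha\cdot g^*K_T<0$ for every dominant rational map $g:W\dashrightarrow T$ with connected fibres, where $T$ is smooth and $\dim T>0$.

By an integral class we mean an integer-valued linear form on integral divisors modulo numerical equivalence.

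Taking $g=\mathrm{id}$ gives $\alpha\cdot K_W\le-1$. Taking the Stein factorization of the Albanese map gives $\operatorname{Pic}^0(W)=0$. If $g$ sends no divisor of $W$ into codimension two, then $\alpha_T\cdot P=\alpha\cdot g^*P$ defines a connecting class $\alpha_T$ on $T$, because pullbacks of divisors then compose.

## 3. Smooth birational splines

In this section we prove Theorem 1.6(1) and the last claim of Theorem 1.7. Constants in $O(\cdot)$ may depend on everything except the mesh size $h$ and the number of pieces $N$.

### 3.1. One-coordinate maps

A *one-coordinate map* is a compactly supported diffeomorphism of $\mathbb R^n$ that changes only one coordinate. We write it as $G(x,y)=(g(x,y),y)$, with $(x,y)\in\mathbb R\times\mathbb R^{n-1}$. The following reduction is standard; compare [AL, TIT].

**Lemma 3.1.** *Every smooth embedding $F$ of $\square$ can be written as $\phi_0\circ G_n\circ\dots\circ G_1$. Here the $G_j$ are one-coordinate maps, and $\phi_0$ is a real birational map that is a diffeomorphism near $G_n\circ\dots\circ G_1(\square)$.*

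*Proof.* After affine changes, the cube is centred at $0$, $F(0)=0$ and $dF(0)=\mathrm{id}$. Extend $F$ to an embedding of a slightly larger cube. The isotopy $z\mapsto F(tz)/t$ is the flow of a time-dependent vector field. Approximate this field by polynomial fields that are piecewise constant in time.

By [AL], a polynomial field is a finite sum of fields that have the form $(a(y)x+b(y))\partial_x$ in suitable linear coordinates. This also holds over $\mathbb R$, since the real fields of this form are Zariski dense among the complex ones. The Euler steps of these fields are birational, and the resulting splitting scheme converges in $C^1$. Hence there is a birational $\phi_0$ for which $F'=\phi_0^{-1}\circ F$ is as $C^1$-close to the identity as we wish on a fixed neighbourhood of $\square$.

Cut off $F'-\mathrm{id}$ outside $\square$. The maps $F_j=(F'_1,\dots,F'_j,x_{j+1},\dots,x_n)$ are then compactly supported diffeomorphisms, and we take $G_j=F_j\circ F_{j-1}^{-1}$. ∎

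### 3.2. Interpolation along a hyperplane

**Notation 3.2.** Fix $\xi\in\mathbb R$ and put $X=x-\xi$. The following maps and their inverses are called *letters*:
$$\nu[c_0,c_1,c_2]:(x,y)\mapsto\Big(\xi+c_0(y)+\frac{(1+c_1(y))X}{1-c_2(y)X},\ y\Big),\qquad \mu[c]=\nu[0,0,c],$$
$$\sigma_{j,a}:(x,y)\mapsto(x,\ y+X^je_a),\qquad\theta_{j,a}:(x,y)\mapsto(x,\ y+X^jy_ae_a).$$
Here $j\ge1$, and $e_a$ is the $a$-th basis vector of $\mathbb R^{n-1}$. The functions of $y$ are the *coefficients*. Letters with polynomial coefficients and $1+c_1\not\equiv0$ are birational.

**Lemma 3.3.** *Let $G$ be a one-coordinate map supported in $|y|\le R$, and let $p\ge2$. There is a composition $G_\xi$ of at most $Cp$ letters, with $j\le p$, such that $G_\xi-G=O(X^{p+1})$. It is a letter $\nu$ composed with commutators $[\mu,\sigma]$ and $[\mu,\theta]$. The coefficients are smooth in $(\xi,y)$ and vanish for $|y|\ge R$.*

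*Proof.* For $j\ge1$, let $\mathcal G_j$ be the group of germs along $X=0$ of the form
$$(X,y)\mapsto\big(X+X^{j+1}U(y)+O(X^{j+2}),\ y+X^jV(y)+O(X^{j+1})\big).$$
The symbol $X^{j+1}U\partial_X+X^jV\cdot\partial_y$ is a homomorphism with kernel $\mathcal G_{j+1}$. The commutator of elements of $\mathcal G_1$ and $\mathcal G_{j-1}$ lies in $\mathcal G_j$, and its symbol is their Lie bracket, up to a fixed sign.

Choose $\nu$ to match $g$ to second order in $X$. Then $\nu^{-1}\circ G\in\mathcal G_2$.

Let $j\ge2$. The letters $\mu[c]$, $\sigma_{j-1,a}$ and $\theta_{j-1,a}$ have symbols $Z_c=cX^2\partial_X$, $P=X^{j-1}\partial_{y_a}$ and $y_aP$. We compute
$$[Z_c,P]=(j-1)\,c\,X^j\partial_{y_a}-(\partial_{y_a}c)\,X^{j+1}\partial_X,$$
$$[Z_c,y_aP]-[Z_{y_ac},P]=c\,X^{j+1}\partial_X.$$
Thus every symbol of weight $j$ is a sum of $n+1$ such brackets. Their coefficients are linear differential expressions in $U$ and $V$, so they vanish for $|y|\ge R$ when $U$ and $V$ do. Removing the symbols successively for $j=2,\dots,p$ leaves a remainder in $\mathcal G_{p+1}$. ∎

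*Proof of the last claim of Theorem 1.7.* After an affine change, the given polynomial is tangent to the identity at $0$. It is then the $k$-jet of a compactly supported diffeomorphism that is $C^1$-close to the identity. Factor this into $n$ one-coordinate maps fixing $0$, as in Lemma 3.1.

Apply Lemma 3.3 to each factor, with $\xi=0$ and $p=k$. Replace every coefficient by its Taylor polynomial of order $k$ at $0$. This does not change the $k$-jet, and gives a composition of at most $Ck$ birational maps of degree at most $Ck$. ∎

### 3.3. Gluing

Neighbouring interpolants are close as maps, although their letters need not be equally close. We switch from one to the other by moving the support of their quotient out of the way. Displacing a support is a familiar device in the theory of diffeomorphism groups.

**Construction 3.4.** Fix $r\ge1$ and $p\ge2r+2$. We approximate $G$ on the region $|x|,|y|\le R$, where $R$ is large. Let $h$ be small and $\xi_i=ih$.

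1. In $G_{\xi_i}$, replace each coefficient by a tensor-product spline quasi-interpolant of degree $p$ and class $C^{p-1}$ on the grid $h\mathbb Z^{n-1}$. Call the result $g_i$.
2. Put $w_i=g_i^{-1}\circ g_{i+1}$, defined near $x=\xi_i$.
3. Choose $e\in\mathbb R^{n-1}$ with $|e|=2R+2$. Choose a $C^{r+1}$ function $\chi$ that equals $1$ for $t\le\frac13$, equals $0$ for $t\ge\frac23$, and is a polynomial of degree $2r+3$ in between. Put
$$\chi_i(x)=\chi\Big(\frac{x-\xi_i}{h}\Big),\qquad\psi_i(x,y)=(x,\ y+\chi_i(x)e).$$
4. For $\xi_i\le x\le\xi_{i+1}$, define $\Phi=g_i\circ\psi_i^{-1}\circ w_i\circ\psi_i$.

**Proposition 3.5.** *For small $h$, the map $\Phi$ is of class $C^r$ and $\|\Phi-G\|_{C^r}=O(h^{p-2r})$. It has $O(h^{-2n})$ semialgebraic pieces, on each of which it is a regular birational map of degree at most $p^{Cp}$.*

*Proof.* Consider the slab $|x-\xi_i|\le3h$, with $y$ in a fixed bounded set. By Lemma 3.3 and the usual spline estimates, $g_i$ and $g_{i+1}$ are within $O(h^{p+1-r})$ of $G$ in $C^r$. The maps $g_i^{\pm1}$ are uniformly bounded in $C^{r+1}$. Hence $w_i-\mathrm{id}$ is $O(h^{p+1-r})$ in $C^r$. Moreover, $w_i$ is the identity for $|y|\ge R+1$, since all coefficients vanish near such points.

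*Smoothness.* For $x$ near $\xi_i$, the map $\psi_i$ sends the point to a region where $w_i=\mathrm{id}$, so $\Phi=g_i$. For $x$ near $\xi_{i+1}$, the map $\psi_i$ is the identity near the point and near its image under $w_i$, so $\Phi=g_{i+1}$. The formulas on adjacent slabs therefore agree near their common boundary.

*Accuracy.* Put $(u,v)=(w_i-\mathrm{id})\circ\psi_i$. Its derivatives of order $j\le r$ are $O(h^{p+1-r-j})$. We have
$$\psi_i^{-1}w_i\psi_i-\mathrm{id}=\Big(u,\ v-e\,u\int_0^1\chi_i'(x+tu)\,dt\Big).$$
Since $\chi_i^{(j)}=O(h^{-j})$, this is $O(h^{p-2r})$ in $C^r$. The estimate for $\Phi$ follows.

*Pieces.* Every coefficient is evaluated within $O(h)$ of $y$ or of $y+\chi_i(x)e$. So the index $i$ and the grid cells of these two points determine all the polynomial formulas used, up to boundedly many choices. This gives $O(h^{-2n})$ semialgebraic pieces. On each, $\Phi$ is a composition of at most $Cp$ birational maps of degree at most $Cp$, each regular where it is evaluated. ∎

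*Proof of Theorem 1.6(1).* Apply Proposition 3.5, with $p=2r+2nk$, to each factor $G_j$ in Lemma 3.1. Compose the results with $\phi_0$, and put $d_0=\deg\phi_0$. We obtain $O(h^{-2n^2})$ pieces and a $C^r$ error $O(h^{2nk})$. Taking $h$ to be a suitable multiple of $N^{-1/(2n^2)}$ gives the stated rate. A map sufficiently $C^1$-close to $F$ is an embedding. ∎

## 4. Almost Calabi–Yau pairs

We now show that a pair has a bounded model whenever $K_W+B$ is small on a connecting class. The induction along a tower of fibrations follows the strategy used for Calabi–Yau pairs in [BDS, B4]. In our situation $K_W+B$ is not trivial, and the error must be controlled on each floor of the tower.

**Theorem 4.1.** *Given $n$ and $\epsilon>0$, there are $\delta_0>0$ and $v$ with the following property. Let $(W,B)$ be $\epsilon$-lc, with $W$ smooth, $1\le\dim W\le n$, $B$ big, and $K_W+B$ pseudoeffective. Suppose that a connecting class $\alpha$ satisfies*
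$$\alpha\cdot(K_W+B)\le\delta,\qquad 0<\delta\le\delta_0.$$
*Then there is a birational contraction $W\dashrightarrow V$, with $V$ $\mathbb Q$-factorial, and a very ample divisor $A$ on $V$, such that*
$$A^{\dim V}\le v,\qquad (V,B_V)\text{ is }\tfrac\epsilon2\text{-lc},\qquad\deg(K_V+B_V)\le v\delta.$$

*Proof.* We use induction on $n$. In this proof $C$ depends on $n$ and $\epsilon$, and we decrease $\delta_0$ finitely many times.

**Step 1: a fibration.** Let $\tau$ be the least number for which $K_W+\tau B$ is pseudoeffective, and put $B^\circ=\tau B$. We have $\alpha\cdot B\ge-\alpha\cdot K_W\ge1$ and $(1-\tau)\,\alpha\cdot B\le\delta$. Hence $1-\delta\le\tau\le1$.

Let $X$ be a good minimal model of $(W,B^\circ)$. There is a contraction $f:X\to S$ with $K_X+B_X^\circ\sim f^*D$, where $D$ is ample and effective. Since $K_W+B^\circ$ is not big, $\dim S<\dim W$. If $S$ is a point, put $V=X$, $U=S$ and $D_U=0$, and go to Step 4.

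Otherwise, take $\pi:T\to S$ as in Fact 2.6, so high that $g:W\dashrightarrow T$ sends no divisor into codimension two. Then
$$K_W+B^\circ\sim g^*\pi^*D+R,$$
where $R\ge0$ is exceptional over $X$. The coefficient of $R$ along a prime divisor $Q\subset W$ is $a(Q,X,B^\circ_X)-a(Q,W,B^\circ)$. In particular,
$$\alpha_T\cdot\pi^*D+\alpha\cdot R\le\delta.\tag{4.1}$$

**Step 2: a bounded base.** Let $b_P$ be the coefficient of a prime divisor $P$ in $B_T$. Define $\Theta=\sum t_PP$ as follows.

- If $P$ is not $\pi$-exceptional, put $t_P=0$.
- If $P$ is exceptional and $\alpha_T\cdot P>0$, let $t_P$ be the largest number with $t_P\,g^*P\le R$.
- If $P$ is exceptional and $\alpha_T\cdot P=0$, put $t_P=1-\epsilon'/2-b_P$. Then $t_P\ge\epsilon'/2$.

The divisors $g^*P$ have no common components, so $\alpha_T\cdot\Theta\le\alpha\cdot R$. As $\alpha_T$ is integral, $t_P\le\delta$ in the second case. In that case there is also a divisor $Q\subset W$ over $P$ along which $R$ has coefficient $m_Qt_P$. By Fact 2.6,
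$$1-b_P\le\frac{a(Q,X,B_X^\circ)}{m_Q}\le\frac{1+m_Qt_P}{m_Q}\le1+t_P.$$
Therefore all coefficients of $\Delta=B_T+\Theta$ lie in $[0,1-\epsilon'/2]$.

Choose an ample divisor $A_T$ with $\alpha_T\cdot A_T\le\delta$. Choose a general $0\le\Lambda\sim M_T+A_T$, so that $(T,\Delta+\Lambda)$ is $\frac{\epsilon'}2$-lc. The divisor $K_T+\Delta+\Lambda\sim\pi^*D+\Theta+A_T$ is big, and by (4.1) its degree on $\alpha_T$ is at most $2\delta$.

By induction, there is a birational contraction $T\dashrightarrow U$ and a very ample $A_U$ with
$$A_U^{\dim U}\le C,\qquad(U,\Delta_U+\Lambda_U)\ \ \tfrac{\epsilon'}4\text{-lc},\qquad\deg(K_U+\Delta_U+\Lambda_U)\le C\delta.$$
In particular $\deg(\Delta_U+\Lambda_U)\le C$, so Fact 2.2 applies to this pair.

Let $D_U$ be the pushforward of $\pi^*D+\Theta$. It is effective and $\deg D_U\le C\delta$. Consequently, the divisors $P$ of the third case are contracted on $U$. By Lemma 2.3, $(2n+1)A_U-D_U$ is ample.

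**Step 3: a model over $U$.** On a common resolution of $T$ and $U$, let $\Gamma$ be the pullback of $D_U$ minus the pullback of $D$. Its pushforward to $U$ is $\Theta_U\ge0$. Since $D$ is nef, the negativity lemma gives $\Gamma\ge0$. Applying the same lemma to the nef divisor $K_T+B_T+\Lambda$ gives
$$a(P,U,\Delta_U+\Lambda_U)\le a(P,T,B_T)$$
for all $P$ over $T$. Hence, by Fact 2.2,
$$\operatorname{ord}_P\Gamma\le\operatorname{ord}_PD_U\le C\delta\,a(P,T,B_T).\tag{4.2}$$

Take a high log resolution $W'$ mapping to all these varieties, with $u:W'\to U$. Define $B'$ by letting $K_{W'}+B'$ be the pullback of $K_X+B_X^\circ$ plus the pullback of $\Gamma$. Then $K_{W'}+B'\sim u^*D_U$. By (4.2) and Fact 2.6(3),
$$a(Q,W',B')\ge(1-C\delta)\,a(Q,X,B_X^\circ)\ge3\epsilon/4$$
for every $Q$. The divisor $B'$ may have negative coefficients.

Call a prime divisor of $W'$ *good* if it is a divisor on $W$, its image in $U$ has codimension at most one, and its coefficients in $B'$ and $B^\circ$ agree. The other divisors, called *bad*, are finite in number. We may assume that they have simple normal crossings together with $B'$. We make two observations.

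1. Every divisor of $X$ that dominates $S$ is good.
2. Every prime divisor $P$ of $U$ is dominated by a good divisor. Indeed, if $Q\subset W$ dominates $P$, its coefficient in $B'$ equals its coefficient in $B^\circ-R$ plus $m_Qt_P$. If $P$ is a divisor on $S$, take a divisor of $X$ over it. Otherwise, $P$ is in the second case of Step 2, and we take the divisor $Q$ found there.

Let $\Xi$ raise the coefficient of each bad divisor to $1-\epsilon/2$. Then $\Xi\ge0$ is supported on exactly the bad divisors, and $(W',B'+\Xi)$ is a klt pair. Its boundary is big, since its support contains that of the pullback of $B$.

We claim that $u_*\mathcal O(j\Xi)=\mathcal O_U$ for all divisible $j>0$. By the first observation, a local section is regular on the generic fibre of $f$, so it comes from $U$. By the second, it has no poles on $U$.

Over $U$ we have $K_{W'}+B'+\Xi\sim\Xi$. Hence a good minimal model $V\to U$ of this pair contracts $\Xi$. Thus $W\dashrightarrow V$ is a birational contraction, $B'_V=B^\circ_V$, and $K_V+B_V^\circ$ is the pullback of $D_U$. The pair $(V,B_V^\circ)$ is crepant to $(W',B')$, so it is $\frac{3\epsilon}4$-lc.

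**Step 4: boundedness.** Fact 2.4 applies to $(V,B_V^\circ)\to U$. It gives a very ample $A$ for which $A^{\dim V}$ and the degree of the pullback of $A_U$ are bounded. Since $C\delta A_U-D_U$ is effective up to $\sim$, we get $\deg(K_V+B_V^\circ)\le C\delta$.

It follows that $\deg B_V^\circ\le C$, and so
$$\deg(B_V-B_V^\circ)=\frac{1-\tau}{\tau}\deg B^\circ_V\le C\delta.$$
Therefore $\deg(K_V+B_V)\le C\delta$, and $(V,B_V)$ is $\frac\epsilon2$-lc by Fact 2.2. ∎

**Corollary 4.2.** *After decreasing $\delta_0$, there is a birational morphism $Y\to V$, with $Y$ in a bounded family, such that every prime divisor of $W$ outside the stable base locus of $K_W+B$ is a divisor on $Y$.*

*Proof.* Let $Q$ be such a divisor, and choose $0\le\Gamma\sim K_W+B$ not containing $Q$. The sub-pairs $(W,B-\Gamma)$ and $(V,B_V-\Gamma_V)$ are crepant. Hence $a(Q,V,B_V)\le a(Q,W,B)\le1$.

By Fact 2.1, we may extract those $Q$ that are exceptional over $V$. This gives a crepant $\frac\epsilon2$-lc pair $(Y,B_Y)$ with $B_Y\ge0$. By Lemma 2.3, $(2n+1)A-(K_V+B_V)$ is ample. Now apply Fact 2.4 to $Y\to V$. ∎

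## 5. Factorization of birational maps

Let $\phi$ have degree $d$. Its inverse has degree $d'\le d^{n-1}$. Take a smooth resolution $W$ of the graph, and let $H,H'$ be the pullbacks of hyperplanes from the source and the target.

As in the proof of the Sarkisov program in [HM], we follow the boundary of the region where $K_W+aH+bH'$ is pseudoeffective. We cross it in steps of fixed size in logarithmic coordinates, regardless of how many Sarkisov links each step contains.

### 5.1. Critical divisors and frames

A big semiample divisor $M$ on a smooth variety $W$ is *critical* if $K_W+M$ is pseudoeffective but not big. We always represent $M$ by a general divisor with small coefficients, so that $(W,M)$ is $\frac12$-lc. For every rational $\lambda>0$, there is a unique critical divisor
$$M_\lambda=a_\lambda(H+\lambda H').$$

**Notation 5.1.** Let $M$ be critical, let $X$ be a good minimal model of $(W,M)$, and let $X\to S$ be the contraction defined by $K_X+M_X$. Its fibres have positive dimension. We write $E_M$ for the function field of $S$.

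On the generic fibre $X_\eta$, the system $|-mK_{X_\eta}|$ is birational and has dimension at most $l$, by Fact 2.5. A *frame* of $M$ is the tuple $\mathbf u=(s_1/s_0,s_2/s_0,\dots)$ obtained from an $E_M$-basis of its sections. A frame generates the function field of $W$ over $E_M$. Any two frames differ by a projective transformation over $E_M$.

The divisors of $X$ are those of $W$ outside the stable base locus of $K_W+M$. So $E_M$ and the frames do not depend on $X$, and do not change when $W$ is blown up.

Let $L$ be a subfield with $\mathbb C\subset L\subset E_M$ that is algebraically closed in $\mathbb F$. After blowing up, $W$ maps to a model of $L$. We denote the geometric generic fibre by $\overline W$. It is a smooth variety over $\overline L$, with function field $\mathbb F\overline L$.

**Lemma 5.2.** *The restriction of $M$ to $\overline W$ is critical. Its base field is $E_M\overline L$, and the frames of $M$ are frames of the restriction.*

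*Proof.* Arrange that $W$ maps to $X$, and that $g:W\to T$ is a morphism to a resolution of $S$ mapping to the model of $L$. Write $K_W+M\sim g^*D+R$, where $D$ is big and semiample, and $R\ge0$ is supported on exactly the divisors exceptional over $X$.

After restriction to $\overline W$, the divisor $D$ remains big and semiample, and $R$ remains rigid on the generic fibre of $g$. Hence the restriction of $g$ is the Iitaka fibration, and the horizontal divisors in the stable base locus are those of $R$.

The sections defining a frame are the sections of $-mK$ on the complement of $R$ in the generic fibre of $g$. Their formation commutes with the extension $E_M\subset E_M\overline L$. ∎

### 5.2. Bounded links

**Proposition 5.3.** *There is $\delta_1=\delta_1(n)>0$ with the following property. Suppose that $\lambda_0\le\lambda_1\le(1+\delta_1)\lambda_0$. Put $M_i=M_{\lambda_i}$, $E_i=E_{M_i}$ and $L=E_0\cap E_1$. Then $\operatorname{Pic}^0(\overline W)=0$, and the good minimal models $X_0,X_1$ of $(\overline W,M_0)$ and $(\overline W,M_1)$ are both birational contractions of a variety $Y$ in a bounded family that depends only on $n$.*

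*Proof.* Put $M=a_{\lambda_0}(H+\lambda_1H')$. Since $a_{\lambda_1}\le a_{\lambda_0}\le(1+\delta_1)a_{\lambda_1}$, the divisors $M-M_i$ and $(1+\delta_1)M_i-M$ are nonnegative combinations of $H$ and $H'$.

By Fact 2.4, the general fibres of $X_i\to S_i$ have very ample divisors of bounded degree. Their curve sections give a covering family of curves $C_i$. A general $C_i$ avoids any given subset of codimension two in $X_i$. It therefore lies in the open set where $X_i$ and $\overline W$ are isomorphic, and
$$(K_{\overline W}+M_i)\cdot C_i=0,\qquad M_i\cdot C_i=-K_{X_i}\cdot C_i\le C.$$
Put $\alpha=C_0+C_1$. Then $\alpha\cdot(K_{\overline W}+M)\le2C\delta_1$.

We show that $\alpha$ is connecting. It is nonnegative on effective divisors, since both families are covering. Let $g:\overline W\dashrightarrow T$ be as in Definition 2.8. Resolve it on a model $W'$, whose exceptional locus the general $C_i$ avoid, and let $A_T$ be ample on $T$.

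As $M_i$ is nef and big, for small $\eta>0$ there is a klt pair $(W',\Delta)$ with $\Delta\sim M_i-\eta g^*A_T$. On a general fibre of $g$, the divisor $K_{W'}+\Delta$ is effective up to $\sim$. By Fact 2.7,
$$K_{W'}+M_i-\eta g^*A_T-g^*K_T$$
is pseudoeffective. Intersecting with $C_i$ gives $g^*K_T\cdot C_i\le-\eta\,g^*A_T\cdot C_i$.

It remains to see that $g$ cannot contract both families. If it did, it would be constant on the general fibres of both fibrations, so
$$\overline L(T)\subset E_0\overline L\cap E_1\overline L=(E_0\cap E_1)\otimes_L\overline L=\overline L.$$
The first equality holds because $\mathbb F\overline L=\mathbb F\otimes_L\overline L$. This contradicts $\dim T>0$. Thus $\alpha$ is connecting, and in particular $\operatorname{Pic}^0(\overline W)=0$.

For small $\delta_1$, Corollary 4.2 applies to $(\overline W,M)$ with $\epsilon=\frac12$, and gives $Y$. Since $M-M_i$ is semiample, the stable base locus of $K_{\overline W}+M$ is contained in that of $K_{\overline W}+M_i$. So every divisor of $X_i$ is a divisor on $Y$. ∎

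**Theorem 5.4.** *There are rational numbers $\lambda_0<\dots<\lambda_s$, with $s\le C\log 2d$, such that:*

1. *The source $\mathbb P^n$ is a good minimal model for $M_{\lambda_0}$, and the target $\mathbb P^n$ is one for $M_{\lambda_s}$. In both cases the base is a point.*
2. *Any two consecutive divisors $M_{\lambda_j}$ and $M_{\lambda_{j+1}}$ are linked by a bounded variety, as in Proposition 5.3.*

*Proof.* Put $\lambda_0=1/((2n+3)d)$ and $a=(n+1)/(1+\lambda_0d)$. Write $dH-H'\sim Z$, where $Z$ is the fixed part of the linear system defining $\phi$. Then
$$K_W+a(H+\lambda_0H')\sim K_{W/\mathbb P^n}-a\lambda_0Z.$$

A hypersurface of degree $d$ has log canonical threshold at least $1/d$. So for a divisor $Q$ exceptional over the source, $\operatorname{ord}_QZ\le d\,a(Q,\mathbb P^n,0)$. Also $a(Q,\mathbb P^n,0)\ge2$ and $a\lambda_0d<\frac12$. Hence the right-hand side is effective, with support the whole exceptional locus. This proves the claim for $\lambda_0$.

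By symmetry, we may take $\lambda_s=(2n+3)d'$. Since $\lambda_s/\lambda_0\le(2n+3)^2d^n$, at most $C\log2d$ steps of ratio at most $1+\delta_1$ join the two. ∎

### 5.3. Superpositions

The maps $Y\dashrightarrow X_i$ need not have bounded degree. The point of the next lemma is that they involve no new parameters.

An algebraically closed field $\Omega\subset\overline{\mathbb F}$ *carries* $M$ if it contains a frame of $M$ and a transcendence basis of $\overline{E_M}$ over $\mathbb C$. Such a basis has at most $n-1$ elements. Hence any element of $\overline{E_M}$ can be adjoined to $\Omega$ by an elementary extension.

**Lemma 5.5.** *Let $M_0,M_1$ be critical, with base fields $E_0,E_1$. Let $L\subset E_0\cap E_1$ be as in §5.1, with $\operatorname{Pic}^0(\overline W)=0$. Suppose that the minimal models $X_0,X_1$ over $\overline L$ are birational contractions of a variety $Y$, and that $Y$ is defined over a field of transcendence degree $\mu$ over $\mathbb Q$.*

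*If $\Omega$ carries $M_0$, then adjoining $\mu$ elements of $\overline L$ and making $C$ further elementary extensions gives a field that carries $M_1$ and contains any prescribed frame of it.*

*Proof.* Write $Y=Y^\circ\times_{k_0}\overline L$, where $k_0\subset\overline L$ is algebraically closed of transcendence degree $\mu$. Put $\mathbb F^\circ=k_0(Y^\circ)\subset\mathbb F\overline L$.

The class group of $Y$ is a quotient of the Néron–Severi group of a resolution. So every divisor class, and hence every complete linear system on $Y$, is defined over $k_0$. Since $Y\dashrightarrow X_i$ is a birational contraction, the strict transform of a complete base-point-free system on $X_i$ is complete on $Y$. Apply this to a very ample system on $X_i$ and to the pullback of one from $S_i$. It follows that $Y\dashrightarrow X_i\to S_i$ descends to $k_0$.

We obtain subfields $E_i^\circ\subset\mathbb F^\circ$ and frames $\mathbf u_i^\circ$ such that
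$$E_i^\circ\overline L=E_i\overline L,\qquad\mathbb F^\circ=E_i^\circ(\mathbf u_i^\circ).$$
Let $\mathbf u_0$ be a frame of $M_0$ in $\Omega$, and let $\mathbf u_1$ be the prescribed frame of $M_1$. By Lemma 5.2, $\mathbf u_i=g_i\cdot\mathbf u_i^\circ$, where $g_i$ is an invertible matrix of size at most $l+1$ with entries in $\overline{E_i}$.

Adjoin to $\Omega$ a transcendence basis of $k_0$ over $\mathbb Q$. Then adjoin a transcendence basis of $L$ over $\mathbb C$, one of $E_0^\circ$ over $k_0$, and the entries of $g_0$. All these elements lie in $\overline{E_0}$.

The resulting field contains $E_0^\circ$ and $\mathbf u_0^\circ$, hence all of $\mathbb F^\circ$. In particular, it contains $\mathbf u_1^\circ$ and a transcendence basis of $\overline{E_1}$ over $\mathbb C$. We can now adjoin the entries of $g_1$ by elementary extensions, which gives $\mathbf u_1$. ∎

*Proof of Theorem 1.8.* A variety in a bounded family is defined over the field generated by boundedly many Chow coordinates. So Lemma 5.5 applies to each link of Theorem 5.4 with $\mu\le C$, and each link costs at most $C$ elementary extensions.

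The nonconstant monomials of degree at most $m(n+1)$ in $x_1,\dots,x_n$ form a frame of $M_{\lambda_0}$. Thus $\overline{\mathbb Q(x_1,\dots,x_n)}$ carries $M_{\lambda_0}$. The same monomials in the components of $\phi$ form a frame of $M_{\lambda_s}$. ∎

### 5.4. Long steps in the plane

**Lemma 5.6.** *Let $n=2$, let $\kappa\ge2$ be an integer, and let $\lambda\le\lambda'\le\kappa\lambda$. From a field carrying $M_\lambda$ we reach one carrying $M_{\lambda'}$, with any prescribed frame, by adjoining $C\kappa^2$ complex numbers and making $C$ elementary extensions.*

*Proof.* Divide $[\lambda,\lambda']$ into steps of ratio at most $1+\delta_1$. Suppose first that all the base fields are equal and have transcendence degree one. Then the generic fibres are the same smooth conic, the frames coincide, and the claim is clear.

Otherwise, some step has $L=\mathbb C$. For this step, the proof of Proposition 5.3 provides a divisor $M$, and Theorem 4.1 provides a bounded surface $V$ with $\deg M_V\le C$. Put $M^+=\kappa M$. Both $M^+-M_\lambda$ and $M^+-M_{\lambda'}$ are semiample.

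The minimal resolution of $V$ has bounded Picard number. By the Hodge index theorem, the strict transform of $M^+$ on it has self-intersection at most $C\kappa^2$. Blow up, successively, the points where this movable divisor has multiplicity at least $1$. Each blow-up lowers the self-intersection by at least $1$, and the self-intersection stays nonnegative. So the process stops at a smooth rational surface $Y$ of Picard number at most $C\kappa^2$.

We may assume that $W$ dominates $Y$. All remaining multiplicities, including the infinitely near ones, are less than $1$. Hence the curves exceptional over $Y$ lie in the stable base locus of $K_W+M^+$. They therefore lie in those of $K_W+M_\lambda$ and $K_W+M_{\lambda'}$. Thus both minimal models are contractions of $Y$.

Finally, $Y$ is $\mathbb P^2$ or a blow-up of a Hirzebruch surface in at most $C\kappa^2$ points. So it is defined over a field of transcendence degree at most $C\kappa^2$. Apply Lemma 5.5 with $L=\mathbb C$. ∎

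## 6. Distance to birationality

### 6.1. Taylor polynomials

We count parameters as in Hilbert's classical argument that analytic functions are not, in general, superpositions of analytic functions of fewer variables.

**Lemma 6.1.** *Suppose that the components of $\phi$ are reached from $\overline{\mathbb Q(x_1,\dots,x_n)}$ by adjoining $m_0$ complex numbers and making $m_1$ elementary extensions. Then, for all $z$ in a dense Zariski open subset of $\mathbb C^n$,*
$$\operatorname{trdeg}_{\mathbb Q}\mathbb Q(j_z^k\phi)\le n+m_0+m_1\binom{n-1+k}{k}.$$

*Proof.* Finitely many algebraic functions and algebraic dependences are involved. Take $z$ such that these functions have compatible holomorphic branches near $z$, and each minimal equation has a simple root at $z$.

Suppose that $b$ is algebraic over $\mathbb Q(b_1,\dots,b_t)$. Differentiating its minimal equation shows that the coefficients of $j_z^kb$ are algebraic over the field generated by those of the $j_z^kb_i$.

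Now suppose that $\gamma$ is adjoined in an elementary extension. Near $z$ we have $\gamma=\Gamma(s_1,\dots,s_{n-1})$ for a holomorphic germ $\Gamma$. By the chain rule, $j_z^k\gamma$ is a polynomial expression in the $j_z^ks_i$ and the $\binom{n-1+k}{k}$ Taylor coefficients of $\Gamma$ of order at most $k$. The initial field contributes the $n$ coordinates of $z$. The bound follows by induction. ∎

*Proof of Theorem 1.7.* The tuples $(f_0,\dots,f_n)$ of degree at most $d$ that define birational maps form a constructible set over $\mathbb Q$, because the inverse has bounded degree. Take an irreducible component of its closure, and a point $\phi$ of it that is generic over $\overline{\mathbb Q}$. Take $z$ generic over the field generated by the coefficients of $\phi$, and in the open set of Lemma 6.1.

The Taylor polynomials coming from this component form a set of dimension $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(j_z^k\phi)$. By Theorem 1.8 and Lemma 6.1, this is at most $Ck^{n-1}\log2d$.

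For $n=2$ we may assume $k\ge4$. Use Lemma 5.6 with $\kappa=\lfloor\sqrt k\rfloor$. The interval $[\lambda_0,\lambda_s]$ of Theorem 5.4 is crossed in at most $C(1+\log d/\log k)$ long steps. Each contributes at most $Ck$ to the bound in Lemma 6.1.

The converse statement was proved in §3.2. ∎

### 6.2. Approximation order

A birational map can be uniformly close to $F$ on a piece without its derivatives being close there. We show that the derivatives are nevertheless close at one point.

**Proposition 6.2.** *Let $F$ be smooth on $\square$, and suppose that $j^k_{z_0}F\notin\mathcal J_{d,k}$ for some $z_0\in\square$. Then there is $c'>0$ such that $e_{d,N}(F)\ge c'N^{-2k}$ for all large $N$.*

*Proof.* In this proof, constants depend on $F,d,k$. On some subcube, the distance from $j_z^kF$ to $\mathcal J_{d,k}$ is at least a fixed $\eta>0$. Inside it, take a cube $\square'$ of side $h$ comparable to $1/N$. Let $P$ be the Taylor polynomial of $F$ of order $2k$ at the centre of $\square'$.

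Let $\Phi$ be a $(d,N)$-birational spline with finite error $\varepsilon$, and put $\varepsilon'=\varepsilon+Ch^{2k+1}$. One of its pieces has volume at least $h^n/N$ in $\square'$. Let $\phi=\mathbf f/f_0$ be the birational map on this piece, in lowest terms. Then the set
$$\{z\in\square':\ |\mathbf f-f_0P|^2<4\varepsilon'^2f_0^2\}$$
has volume at least $h^n/N$.

Its boundary lies in $\partial\square'$ and a real hypersurface of bounded degree. By Wongkew's theorem [W], the points of $\square'$ within distance $\varrho\le h$ of these occupy volume at most $C\varrho h^{n-1}$. Hence the set contains a closed ball of radius $\varrho\ge ch/N\ge cN^{-2}$.

Choose $z$ in this ball at which $|f_0|$ is largest. All norms on polynomials of bounded degree are equivalent, so after rescaling the ball we find
$$|\partial^\beta f_0(z)|\le C\varrho^{-|\beta|}|f_0(z)|,\qquad|\partial^\beta(\mathbf f-f_0P)(z)|\le C\varepsilon'\varrho^{-|\beta|}|f_0(z)|.$$
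By the quotient rule, $|j_z^k\phi-j_z^kP|\le C\varepsilon'\varrho^{-k}$. Also $|j_z^kP-j_z^kF|\le Ch^{k+1}$. Since $j_z^k\phi\in\mathcal J_{d,k}$, we conclude that
$$\eta\le C\varepsilon N^{2k}+C/N.$$
This proves the claim for large $N$. ∎

*Proof of Theorem 1.6(2).* The lower bound for $\rho_d(F)$ follows from Theorem 1.6(1) with $r=1$.

By Theorem 1.7, for each large $d$ there is $k\le C\log d$ with $\mathcal J_{d,k}\ne J^k$. For $n=2$, we may take $k\le C\log d/\log\log d$.

The real points of $J^k$ are Zariski dense. So the embeddings $F$ with $j_0^kF\notin\mathcal J_{d,k}$ form an open and dense set, as one sees by adding a small polynomial. For these, Proposition 6.2 gives $\rho_d(F)\le2nk$. The intersection of these sets over all large $d$ is the required residual set. ∎
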